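\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Integral points on cuspidal fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an irreducible plane curve with infinitely many integral points.
Bodin proved that if it is a generic fiber of its defining polynomial, then an algebraic
automorphism sends it to a line or to a Pell conic. We drop the genericity hypothesis and
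allow arbitrary cusps: up to automorphisms over $\Qq$, the curves that occur are exactly
the members of six explicit families. With no hypothesis on the singularities, we show that
the curve is equivalent to one of degree at most $2\delta+2$, where $\delta$ is the sum
of the delta invariants of its affine singular points. This bound is sharp for every $\delta$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $P\in\Qq[x,y]$ is irreducible and $\CC=(P=0)\subset\Cc^2$.
The abstract curves that can carry infinitely many integral points have long been known,
see \cite{Ma,ABP}.

\begin{theorem*}[Siegel, Maillet]
If $\CC\cap\Zz^2$ is infinite, then $\CC$ is absolutely irreducible of genus $0$.
It has either one place at infinity, or two places which are conjugate and defined over a real quadratic field.
\end{theorem*}

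We ask how such a curve sits in the plane, up to the group $\Aut\Qq^2$ of polynomial
automorphisms with rational coefficients. Let $\BB$ be the smallest set outside of which
$P:\Cc^2\to\Cc$ is a locally trivial fibration. Bodin \cite{Bo} gave the answer for
generic fibers, which are in particular non-singular.

\begin{theorem*}[Bodin]
If $0\notin\BB$ and $\CC\cap\Zz^2$ is infinite, then for some $\Phi\in\Aut\Qq^2$ the polynomial
$P\circ\Phi$ is $x$ or $\alpha(x^2-dy^2)+\beta$, with $\alpha,\beta\in\Qq^*$ and $d$ a positive non-square integer.
\end{theorem*}

This is an arithmetic counterpart of the Abhyankar--Moh--Suzuki theorem.
Our main result is the counterpart of the Lin--Zaidenberg theorem. A \emph{cusp} is any
singular point with a single branch. For a square-free integer $d>1$ we write
$z=x+y\sqrt d$, and a bar denotes conjugation in $\Qq(\sqrt d)$, so that $z\bar z=x^2-dy^2$.

\begin{theorem}
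\label{th:main}
Suppose that every singular point of $\CC$ is a cusp and that $\CC\cap\Zz^2$ is infinite.
Then there is $\Phi\in\Aut\Qq^2$ such that $P\circ\Phi$ is a constant multiple of one of the
following polynomials, where $d>1$ is a square-free integer:
\begin{enumerate}
\item[(I)] $y^a-x^b$, with $a,b\ge1$ coprime;
\item[(II)] $y^2-d\,x^i(x+1)^j$, with $i,j\ge1$ odd;
\item[(III)] $y^2-d\,(x^2-c)^j$, with $j\ge1$ odd and $c\in\Qq^*$ a norm from $\Qq(\sqrt d)$;
\item[(IV)] $(y^2-d\,x^r)^n-d^n\,x^{rn-(-1)^{rn}}$, with $r\ge1$ and $n\ge2$;
\item[(V)] the cardioid $(z\bar z-2x)^2-4z\bar z$;
\item[(VI)] the deltoid $(z\bar z)^2+18z\bar z-27-4(\epsilon z^3+\bar\epsilon\bar z^3)$, with
$\epsilon\in\Qq(\sqrt d)$ and $\epsilon\bar\epsilon=1$.
\end{enumerate}
Conversely, each of these defines an irreducible curve whose singular points are cusps, and which
has infinitely many integral points after a suitable rational homothety.
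\end{theorem}

For instance $(y^2-2x^3)^2=4x^5$ belongs to (IV). Every integral solution of $v^2=2u(u+1)$ gives the point
$(u^2,u^2v)$ on it, beginning with $(1,2)$ and $(64,768)$.

\bigskip

Once nodes are allowed one cannot expect such a list: the image of a Pell conic under any
non-constant polynomial map with integral coefficients has infinitely many integral points.
The singularities nevertheless control the degree. Let $\delta$ be the sum of the delta invariants of the
singular points of the affine curve $\CC$, and let $h$ be its number of places at infinity.

\begin{theorem}
\label{th:degree}
Suppose only that $\CC\cap\Zz^2$ is infinite. Then $\BB$ is the set of critical values of $P$,
and there is $\Phi\in\Aut\Qq^2$ such that
$$\deg (P\circ\Phi)\le 2\delta+h\le 2\delta+2.$$
The bound $2\delta+h$ is optimal for every $\delta\ge0$ and for $h=1,2$.
\end{theorem}

The case $\delta=0$ already gives Bodin's conclusion for every non-singular fiber.

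\bigskip

The new content of both theorems is the case $h=2$. For $h=1$, Theorem~\ref{th:main} is the
theorem of Lin and Zaidenberg \cite{LZ} followed by a descent to $\Qq$, and
Theorem~\ref{th:degree} belongs to the theory of Abhyankar, Moh and Suzuki \cite{AM1,AM2,Mo,Su}.

For $h=2$ the curves of Theorem~\ref{th:main} are homeomorphic to $\Cc^*$. Non-singular curves of this kind
are studied in \cite{CKR,KPR}. Building on the work of those authors, Freudenburg \cite{Fr} showed that the real
circle has a unique polynomial embedding in the plane, which is a real analogue of our case $\delta=0$.
With cusps allowed, Borodzik and \.Zo\l\k{a}dek \cite{BZ1} gave a list over $\Cc$, in which
several of our curves appear, under a conjectural regularity condition. Without that condition they proved
that there are at most three cusps \cite{BZ2}.

Our proofs are unconditional and use none of these results on $\Cc^*$.
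We borrow two ideas: the approximate roots of \cite{AM1}, and the comparison of the genus formula with
the Bogomolov--Miyaoka--Yau inequality, as in \cite{Or,BZ2}. The conjugacy of the two places is essential to
both arguments. It can fail over other rings of $S$-integers, which we do not treat.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Places at infinity}
\label{sec:infinity}

\subsection{Algebraic automorphisms}

Call $P$ \emph{transitive} if it is absolutely irreducible and the places at infinity of $\CC$ form one
Galois orbit. This holds when $\CC\cap\Zz^2$ is infinite. In this section the genus $g$ and the number $h$ are arbitrary.

For $F\in\Qq[x,y]$ let $\deg_\CC F$ be the number of poles of $F$ on the complete non-singular model of $\CC$,
counted with multiplicity. If $P$ is transitive and $F$ is not constant on $\CC$, then $F$ has a pole of
the same order at every place at infinity. Put
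$$A=\deg_\CC x,\qquad B=\deg_\CC y,$$
and suppose $A,B>0$. Up to a constant, $P$ is then monic of degree $A$ in $y$, and it is irreducible over $\Qq((1/x))$.
Its roots $y_1,\dots,y_A$ are conjugate Puiseux series in $1/x$, of degree $B/A$ in $x$.
Give $x,y$ the weights $A,B$. By Hensel's lemma the leading form of $P$ is a power $H^{e_0}$ of
an irreducible $H\in\Qq[x,y]$, monic in $y$. If $\deg_yH=1$, the automorphism $(x,H)$ lowers $B$.

Minimising $A+B$ over $\Aut\Qq^2$, we thus either turn $\CC$ into a line, or reach
$$A\le B\quad\text{and}\quad \deg_yH\ge2.$$
We then say that the transitive polynomial $P$ is \emph{in normal position}. In that case $\deg P=B$.

If $P$ is in normal position, no $F$ has $\deg_\CC F=1$. Indeed such an $F$ would be an isomorphism
$\CC\to\Cc$. The Abhyankar--Moh theorem \cite{AM2} says that, for an embedded line, one of $A,B$ divides the other.
As there is only one place at infinity, we would get $H=y-cx^{B/A}$.

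\subsection{Approximate roots}

Let $P$ be in normal position and put
$$\Delta=\sum_{i\ne j}\deg(y_i-y_j),\qquad \gamma=\min_{i\neq j}\deg(y_i-y_j),\qquad \lambda=\frac\Delta A+\gamma.$$
Thus $\Delta=\deg_\CC P_y$ is the degree of the discriminant of $P$ with respect to $y$.

\begin{lemma}
\label{lem:root}
We have $\lambda>0$ and $\Delta\ge A+B-2$.
\end{lemma}

\begin{proof}
Put $y_i$ and $y_j$ in the same class when $\deg(y_i-y_j)\le\gamma$. The roots being conjugate, all classes have
the same size $n\ge2$. Let $Q\in\Qq[x,y]$ be the polynomial part of the expansion of $P^{1/n}$ at $y=\infty$.
It is monic of degree $A/n<A$ in $y$, so it is not constant on $\CC$. Hence $\deg_\CC Q\ge2$.

Fix a large constant $c$ and let $x\to+\infty$. Choose a root $y_i$ in each class and draw the circle of radius
$cx^\gamma$ around $y_i(x)$. Let $\Gamma$ be the union of these circles. They bound disjoint discs, each containing $n$ roots,
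so $P^{1/n}$ is single-valued outside the discs. On $\Gamma$ we have $|P|\asymp x^\lambda$. Cauchy's formula gives
$$\frac1{2\pi i}\int_\Gamma\frac{P(x,w)^{1/n}}{w-y}\,dw=
\begin{cases}Q(x,y)&\text{for $y$ in a disc,}\\ Q(x,y)-P(x,y)^{1/n}&\text{for $y$ outside the discs.}\end{cases}$$
The integral is $O(x^{\lambda/n})$ if $y$ is at distance at least $x^\gamma$ from $\Gamma$.
Taking for $y$ a centre, we get
\begin{equation}
\label{eq:lambda}
2\le\deg_\CC Q\le A\lambda/n .
\end{equation}
In particular $\lambda>0$.

We prove the second assertion by induction on $A$. If $e_0=1$ then $\Delta=(A-1)B\ge A+B-2$.
Let $e_0\ge2$, so that $\gamma<B/A$. On the concentric circles of radius $x^{\gamma+\epsilon}$, with $\epsilon>0$ small,
we have $|P^{1/n}|\asymp x^{\lambda/n+\epsilon}$, and $P^{1/n}$ has winding number $1$. By the formula above,
for every $c'\in\Cc$ the polynomial $Q-c'$ has exactly one root inside each of these circles.

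So $Q-c'$ is square-free for all $c'$, and $Q$ is not composite. By Bertini's theorem we may choose $c'\in\Qq$
with $Q-c'$ absolutely irreducible. Its roots correspond to the classes, so they are conjugate over $\Qq((1/x))$,
and its leading form is $H^{e_0/n}$. Hence $Q-c'$ is transitive and in normal position, with invariants $A/n$, $B/n$ and, say, $\Delta'$.
We have $\Delta=n^2\Delta'+A(n-1)\gamma$ and $A\gamma=A\lambda-\Delta$. By induction and \eqref{eq:lambda},
\[\Delta=n\Delta'+(n-1)\frac{A\lambda}n\ge (A+B-2n)+2(n-1)=A+B-2.\qedhere\]
\end{proof}

\subsection{Degree and topology}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
The case of a line is clear, so let $P$ be in normal position. On the non-singular model, the form $dx/P_y$ has total order
$-2\delta$ over $\CC$ and $\Delta-A-h$ at infinity. Therefore $2g-2=\Delta-A-h-2\delta$, and Lemma~\ref{lem:root} gives
$$\deg P=B\le 2g+2\delta+h.$$
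In our situation $g=0$ and $h\le2$.

On the circle of radius $x^{\gamma-\epsilon}$ around any root we have $|P|\asymp x^{\lambda-\epsilon}\to\infty$.
By Rouch\'e's theorem the discriminant of $P-c$ has degree $\Delta$ for every $c\in\Cc$.
All non-singular fibers thus have Euler characteristic $A-\Delta$. A non-critical value lies outside $\BB$ when its fiber has the
generic Euler characteristic \cite{Su,HL}, so $\BB$ is the set of critical values.
Optimality is trivial for $\delta=0$, and otherwise follows from the next example.
\end{proof}

\begin{example}
Let $\delta\ge1$ and $\CC=(y^2=G(x))$, where $G=x^{2\delta+1}$ for $h=1$ and $G=2x^{2\delta+1}(x+1)$ for $h=2$.
These curves have invariants $\delta,h$ and infinitely many integral points. If $f_0,f_1\in\Qq[x]$ and $f_1\ne0$, then
$$\deg_\CC(f_0+f_1y)=\deg(f_0^2-f_1^2G)\ge\deg G,$$
because the leading terms cannot cancel. Any pair of generators of $\Qq[\CC]$ contains such an element.
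Hence every curve equivalent to $\CC$ over $\Qq$ has degree at least $\deg G=2\delta+h$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parametrisation}
\label{sec:param}

From now on $\CC$ is as in Theorem~\ref{th:main}. Its normalisation map is bijective, so $\CC$ is homeomorphic to $\Cc$ or to $\Cc^*$.

\subsection{Curves homeomorphic to $\Cc$}

If $\CC$ is non-singular, it is equivalent to a line by Theorem~\ref{th:degree}. Otherwise the Lin--Zaidenberg theorem \cite{LZ} provides
$(X,Y)\in\Aut\Cc^2$ such that $\CC=(Y^a=X^b)$, with $a,b\ge2$ coprime. The unique cusp is a rational point, so the normalisation has a coordinate $t$,
defined over $\Qq$, which vanishes there. After scaling, $(X,Y)$ restricts to $(t^a,t^b)$.

This property determines $(X,Y)$. Indeed an automorphism fixing $\CC$ pointwise has differential equal to the identity at the cusp, so it preserves
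$Y^a-X^b$. The non-zero fibers of this polynomial are all isomorphic to one affine curve of positive genus, whose automorphism group is finite.
Our automorphism thus has finite order, and having trivial differential at a fixed point, it is the identity.
So $X$ and $Y$ are invariant under all automorphisms of the field $\Cc$. They have rational coefficients, and we obtain (I).

\subsection{Curves homeomorphic to $\Cc^*$}

Let $\Qq(\sqrt d)$ be the field of the two places, with $d>1$ square-free. Given a rational point of the normalisation, let $t$ be the parameter
equal to $1$ at this point and to $0,\infty$ at the two places. It satisfies $\bar t=1/t$.
By a \emph{coordinate} we mean a component of an element of $\Aut\Qq^2$.
The next lemma is the heart of the proof, and is established in Section~\ref{sec:cusps}.

\begin{lemma}
\label{lem:key}
If $P$ is in normal position, one of the following holds:
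\begin{enumerate}
\item[(a)] $A=2$;
\item[(b)] $A=B=4$ and all cusps of $\CC$ are ordinary;
\item[(c)] some coordinate vanishes at exactly one point of $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We go through these three cases.

\textbf{First case: $\deg_\CC x=2$.}
Completing the square gives $P=y^2-G(x)$. Since all singular points are cusps, the roots of $G$ have odd multiplicities.
Since $g=0$ and $h=2$, there are exactly two roots, and the leading coefficient of $G$ is $d$ times a square.
Rational roots give (II). Conjugate roots give (III), where $c$ is a norm because the normalisation $v^2=d(x^2-c)$ has a rational point.

\textbf{Second case: \textup{(b)} holds.}
After a linear change the leading form is a multiple of $(z\bar z)^2$. Then $z$ has a double pole at one place, say $t=\infty$, and at most a simple pole at the other.
Affine changes of $z$ over $\Qq(\sqrt d)$ belong to $\Aut\Qq^2$, so we may assume
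$$z=t^2+c_1t+c_2t^{-1},\qquad \bar z=t^{-2}+\bar c_1t^{-1}+\bar c_2t.$$
The cusps are the common roots of $2t^3+c_1t^2-c_2$ and $\bar c_2t^3-\bar c_1t-2$.
The delta invariants of the projective quartic add up to $3$, and its two points at infinity are conjugate. So $\CC$ has three cusps or one.

With three cusps the two cubics are proportional. Hence $z=t^2+2\epsilon/t$ with $\epsilon\bar\epsilon=1$, and replacing $z$ by $z/\epsilon$ gives (VI).
With one cusp the points at infinity are singular, which means that $c_2=0$. The cusp is rational, and we put it at $t=1$.
An affine change gives $z=(t-1)^2$, which is (V).

\textbf{Third case: \textup{(c)} holds.}
We leave the normal position and call this coordinate $x$. Its zero is rational, and we put it at $t=1$. The functions
$$u=\frac{(t-1)^2}{4t},\qquad v=\frac{\sqrt d}4\Big(t-\frac1t\Big)$$
are defined over $\Qq$ and identify the normalisation with the conic $v^2=du(u+1)$.
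After scaling, $x=u^n$. By the first case we may assume $n\ge2$.

Write $y=f(u)+vf_1(u)$ with $f,f_1\in\Qq[u]$. The parametrisation being injective, $f_1$ can vanish only at $0$ and $-1$. After scaling $y$,
$$y=f(u)\pm\sqrt{G(u)},\qquad G=du^i(u+1)^j,$$
with $i,j$ odd. Put $i+j=2m$. Let $\zeta$ be a primitive $n$-th root of unity and set $F(u)=f(u)-f(\zeta u)$ and $G_1(u)=G(\zeta u)$. Consider
$$\Pi=\prod_{\pm,\pm}\big(F\pm\sqrt G\pm\sqrt{G_1}\big)=F^4-2F^2(G+G_1)+(G-G_1)^2.$$
A root $u_0\neq0$ of $\Pi$ would give two points of the conic, over $u_0$ and $\zeta u_0$, with the same image. So $\Pi$ is a non-zero monomial.

We claim that $F=0$. Otherwise let $\alpha\le\beta$ be the order at $0$ and the degree of $F$.
If $2\alpha<i$ then $\ord\Pi=4\alpha$. If $2\alpha>i$, then $\ord\Pi$ equals $2i$ when $\zeta^i\ne1$, and $\min(2i+2,2\alpha+i)$ when $\zeta^i=1$,
these last two numbers having different parities. In all cases
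\begin{equation}
\label{eq:ord}
\ord\Pi\le\min(2i+2,\,2\alpha+i)\le\min(4m,\,2\beta+2m-1).
\end{equation}
To find the degree we use the following remark: if $\theta\ne1$ is a root of unity, then $(1\pm\theta)/(1-\theta)$ is $1$ or purely imaginary,
so it is never a real irrational number. Put $\xi=\zeta^m$.
\begin{itemize}
\item If $\beta>m$, then $\deg\Pi=4\beta>4m$.
\item If $\beta=m$, the coefficients of $u^m$ in the four factors are $c(1-\xi)\pm\sqrt d(1\pm\xi)$, with $c\in\Qq^*$ and $\xi\ne1$.
By the remark they are non-zero, so $\deg\Pi=4m$.
\item If $\beta<m$ and $\xi^2\ne1$, then $\deg\Pi=4m$.
\item If $\beta<m$ and $\xi=\pm1$, the coefficient of $u^{4m-2}$ in $\Pi$ is
$$d^2j^2(1-\zeta^{-1})^2-4dc^2(1-\xi\zeta^{-1})^2,$$
where $c\in\Qq$ is the coefficient of $u^{m-1}$ in $f$. By the remark it is non-zero, so $\deg\Pi=4m-2$.
\end{itemize}
Each time \eqref{eq:ord} gives $\deg\Pi>\ord\Pi$, a contradiction.

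So $f$ is a polynomial in $x=u^n$, which we subtract from $y$. Now $G-G_1$ is a monomial, that is, exactly one of the integers
$i,i+1,\dots,i+j$ is not divisible by $n$. This forces $j=1$, and one of $2m-1$, $2m$ is a multiple $rn$ of $n$. Thus
$y^2-dx^r=du^{rn-(-1)^{rn}}$, which gives (IV).

\textbf{The converse.}
The curve (I) is parametrised by $(t^a,t^b)$. Each of the others is the image of the conic $t\bar t=1$ under a polynomial map defined over $\Qq$.
This map is injective. For (II) and (III) this is immediate. For (IV), if $x\ne0$ then $y^2-dx^r$ determines $u$, and $y=u^{m-1}v$ determines $v$.
For (V) and (VI), the three cusps of the projective quartic leave no room for another singular point.
Comparing degrees shows that the listed polynomials are the irreducible equations of the images.
Finally, a homothety clears the denominators of the map, and the solutions of Pell's equation then give infinitely many integral points.
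\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for the cusps}
\label{sec:cusps}

It remains to prove Lemma~\ref{lem:key}. Let $P$ be in normal position, with $A=2p$, $B=2q$ and $2\le p\le q$.
Since $B\le2\delta+2$ we have $\delta\ge1$. The \emph{type} $(a_i,b_i)$ of a cusp consists of its multiplicity and its first characteristic exponent,
so $a_i<b_i$ and $a_i\nmid b_i$. The tangent line at the cusp has contact at least $\min(2a_i,b_i)$.
Both $x-c$ and $dx$ have $2p$ zeros on the normalisation $\Cc^*$, whence
\begin{equation}
\label{eq:RH}
a_i\le 2p,\qquad \sum_i(a_i-1)\le2p.
\end{equation}

\subsection{Resolution}

Let $\nu_0=\gcd(A,B)$ and compactify $\Cc^2$ to $\Pp(1,A/\nu_0,B/\nu_0)$, with line at infinity $L$.
The closure of $\CC$ meets $L$ at $\nu_0/e_0\le2$ smooth points of the surface, with intersection multiplicity $e_0\le p$ at each.
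We write $\bar\CC$ for this closure and for all its strict transforms.

First blow up each cusp with the weights of the Newton segment from $(0,a_i)$ to $(b_i,0)$, in local coordinates of maximal contact.
Then $\bar\CC$ meets the exceptional curve with multiplicity $\gcd(a_i,b_i)\le a_i/2$.

Next suppose that $\bar\CC$ meets $L$ or an exceptional curve, locally $E=(\xi=0)$, with multiplicity $e\ge2$. Write its germ as
$\eta^e+c_2(\xi)\eta^{e-2}+\dots+c_e(\xi)$. This germ is one branch, or else it consists of the two conjugate places, in which case we choose $\xi,\eta$ over $\Qq$.
In both cases it is irreducible over its field of definition. So its Newton polygon is one segment, from $(0,e)$ to some $(k,0)$.
Blow up with weights $e/\nu$, $k/\nu$ for $\xi,\eta$, where $\nu=\gcd(e,k)$. We call this a \emph{step} $(e,k)$. At conjugate points we perform conjugate steps.
The polynomial on the segment is a power of an irreducible one and has no term in $\eta^{e-1}$. Hence the new intersection multiplicity divides $\nu$ and is smaller than $e$.

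The process therefore stops, and every step has $e\le p$. More precisely, $e$ divides $e_0$ for a step at infinity, and $\gcd(a_i,b_i)$ for a step over a cusp.
We get a surface $Y$ with a reduced divisor $D$ such that $Y\setminus D=U:=\Cc^2\setminus\CC$.
Near a point of $D$, the pair is a cyclic quotient of $\Cc^2$ with one or two axes. Put
$$S=\sum_{\text{steps}}k(e-1),\qquad \phi(s)=s+\frac1s,\qquad M(a,b)=a+b-1-\phi(b/a),$$
and, for $m>0$, put $w_m(a,b)=mM(a,b)-(a-1)(b-1)$.

\begin{lemma}
\label{lem:BMY}
We have
\begin{equation}
\label{eq:genus}
\sum_i(a_i-1)(b_i-1)+S=(A-1)(B-1)-1,
\end{equation}
and for every $m>0$,
\begin{equation}
\label{eq:BMY}
\sum_iw_m(a_i,b_i)+\sum_{\text{\rm steps}}k(e-1)\Big(\frac me-1\Big)\le w_m(A,B)+2m+1.
\end{equation}
\end{lemma}

\begin{proof}
We follow $(K+D)\cdot\bar\CC$ and $(K+D)^2$, where $K$ is the canonical divisor and $D$ is the complement of $U$ at each stage.
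On the weighted projective plane they equal $AB-A-B$ and $(AB-A-B)^2/AB$.
The exceptional curve $E'$ of a step has $E'^2=-\nu^2/ek$ and $E'\cdot\bar\CC=\nu$, and the new $K+D$ is the pull-back of the old one minus $k(e-1)E'/\nu$.
So the two numbers drop by $k(e-1)$ and $k(e-1)^2/e$. In the same way, the first blow-up of a cusp of type $(a,b)$ lowers them by $ab-a-b$ and $(ab-a-b)^2/ab$.

By adjunction, the final value of $(K+D)\cdot\bar\CC$ is the number of cusps. This gives \eqref{eq:genus}.
Since $(ab-a-b)^2/ab=(a-1)(b-1)-M(a,b)$, it follows that on $Y$
$$(K+D)^2=1-M(A,B)+\sum_iM(a_i,b_i)+\sum_{\text{steps}}\frac{k(e-1)}e.$$
The logarithmic Bogomolov--Miyaoka--Yau inequality \cite[Theorem 0.1]{La} states that $(K+D)^2\le3e_{\rm orb}(Y,D)$ for a projective log canonical surface pair such that
a multiple of $K+D$ is effective. Here $K+D$ is effective, because $Y$ is rational and $D$ contains a cycle. The local orbifold Euler numbers vanish along $D$,
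so $e_{\rm orb}(Y,D)=\chi(U)=1$. Multiplying the inequality by $m$ and subtracting \eqref{eq:genus} gives \eqref{eq:BMY}.
\end{proof}

We shall use two expressions for $w_m$:
\begin{align}
w_m(a,b)&=(a-1)\Big(m+1+\frac{b(m-a)}a\Big)-\frac{ma}b\label{eq:w1}\\
&=m\big(m+1-\phi(b/a)\big)-(a-1-m)(b-1-m).\label{eq:w2}
\end{align}
For a cusp with $a\le m$, formula \eqref{eq:w1} shows that $w_m$ increases with $b$ and that
\begin{equation}
\label{eq:small}
w_m(a,b)>(a-1)(2m+1-a)-m,\qquad w_m(a,b)\ge w_m(2,3)=\frac{11m}6-2.
\end{equation}

\subsection{The double cover}

\begin{lemma}
\label{lem:cover}
Suppose $B\ge6$.
\begin{enumerate}
\item[(i)] Some cusp has $a_i\ge4$, or has $a_i=3$ and $b_i\ge7$.
\item[(ii)] If $A=4$, $B\ge10$, one cusp has type $(3,b)$ and all the others have multiplicity $2$, then $b\ge12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde U\to U$ be the unramified double cover defined by $\sqrt P$. As $H_1(U,\Zz)=\Zz$, the universal coefficient theorem modulo $2$ shows that
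the first homology group of $U$ with coefficients in $\Zz$ twisted by the sign is finite. So the anti-invariant cohomology of the affine surface $\tilde U$
lies in degree $2$, where it has dimension $\chi(U)=1$.

It follows that no form $\omega=F\,dx\wedge dy/\sqrt P$ with $0\ne F\in\Cc[x,y]$ is square integrable. Otherwise $\omega$ would extend holomorphically
to a smooth compactification of $\tilde U$. The kernel of the restriction of $H^2$ to $\tilde U$ has type $(1,1)$,
so $\omega$ and its complex conjugate would give two independent anti-invariant classes.

For a component $E$ of $D$ put $\ell_\alpha(E)=1+\ord_E(dx\wedge dy)-\alpha\ord_EP$.
By the local structure of $(Y,D)$, the form $\omega$ is square integrable if $\ell_{1/2}(E)+\ord_EF>0$ for all $E$. This holds for $E=\bar\CC$.
On the first curve over a cusp, $\ell_\alpha$ equals $(a_i+b_i-\alpha a_ib_i)/\gcd(a_i,b_i)$. Moreover
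\begin{equation}
\label{eq:ell}
\nu_0\ell_\alpha(L)=\alpha AB-A-B,\qquad \nu\ell_\alpha(E')=e\ell_\alpha(E)+k(1-\alpha e)
\end{equation}
when a step at a point of $E$ creates $E'$.

(i) Let $\alpha_0=1/A+1/B<1/2$. Since $\alpha_0e\le1$, \eqref{eq:ell} gives $\ell_{\alpha_0}\ge0$ on all components at infinity.
The residue $dx/P_y$ has total order $2\delta-2$ at the two conjugate places, hence order $\delta-1$ at each.
So $\ell_1=\delta>0$ on the components at infinity which meet $\bar\CC$. Reading \eqref{eq:ell} backwards, $\ell_1>0$ on all components at infinity.
As $\ell_\alpha$ is affine in $\alpha$, we get $\ell_{1/2}>0$ there.
If all cusps had type $(2,b_i)$, $(3,4)$ or $(3,5)$, each would be resolved by its first blow-up, with $\ell_{1/2}>0$. Then $F=1$ would give a square integrable form.

(ii) Suppose $b<12$ and take $F=x-x_0$, vanishing at the triple cusp. The number $\ell_{1/2}+\ord F$ is at least $6-b/2>0$ over this cusp,
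and it is positive over the others. On $L$ it is $(B-8)/\nu_0>0$. All steps have $e=2$, and their centres avoid the strict transform of $(F=0)$, so they preserve its sign.
Again $\omega$ would be square integrable.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Assume that (c) fails. If $B=4$, a cusp which is not ordinary has delta invariant at least $2$. It is then the only such cusp, so it is rational.
Its tangent has contact $4$, which gives (c). Hence (b) holds when $B=4$.

Let now $B\ge6$; we seek a contradiction. Let $(a,b)$ be the largest type in lexicographic order.
By Lemma~\ref{lem:cover}, $a\ge4$, or $a=3$ and $b\ge7$. Put $r=A-a$, and let $R_m$ be the left side of \eqref{eq:BMY} with one term $w_m(a,b)$ removed.
For $m\ge p$ the terms coming from steps are non-negative.

\medskip
\textbf{First case: $q=p\ge3$.}
There are two conjugate points at infinity in $\Pp^2$, we have $e_0=p$, and \eqref{eq:BMY} reads $w_p(a,b)+R_p\le3p$.

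Every cusp has $w_p\ge7/2$. For $a_i\le p$ this follows from \eqref{eq:small}. If $a_i=2p-r_i>p$, the tangent line gives $b_i\le2p$. Then $r_i\ge1$ and
\begin{equation}
\label{eq:phi}
p\big(\phi(b_i/a_i)-2\big)=\frac{p(b_i-a_i)^2}{a_ib_i}<\frac{b_i-a_i}2,
\end{equation}
so \eqref{eq:w2} gives $w_p>(r_i+1)(p-1)-r_i/2\ge7/2$.

If $a\ge p$ then $b\le2p-1$. Otherwise the tangent would have contact $2p$. The differential of its equation would have only one more zero, a simple one,
so all other cusps would have multiplicity $2$. The cusp would then be rational, and (c) would hold.

For $p=3$ this leaves only $(a,b)=(4,5)$. Let $p\ge4$. We have $a\ne3$, because $w_p(3,7)=\frac{131}{21}p-12>3p$.
Suppose $4\le a\le2p-3$. Then $w_p(a,b)>5p-9$. For $a\le p$ this follows from \eqref{eq:small}. For $a>p$ it follows from $r\ge3$ and from the bound
\begin{equation}
\label{eq:big}
w_p(a,b)>2(p-1)+r(p-2)-(r-1)/2,
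\end{equation}
which \eqref{eq:w2} and \eqref{eq:phi} give whenever $p<a<b\le2p-1$.
So $p=4$ and there is no other cusp. As $w_4(4,b)=15-16/b$, the type is $(4,5)$, $(5,6)$ or $(5,7)$, and $\delta$ is $6$, $10$ or $12$.
But the delta invariants of a rational curve of degree $8$ add up to $21$, and the two points at infinity contribute equally. So $\delta$ is odd, a contradiction.

There remains $(a,b)=(2p-2,2p-1)$, with $p\ge3$. By \eqref{eq:big}, $R_p<13/2-p\le7/2$. So there is no other cusp, all steps are at infinity,
and \eqref{eq:genus} gives $S=6(p-1)$. The line joining the cusp to a point at infinity shows that this point has multiplicity at most $2$.
Thus the two initial steps $(p,k)$ have $k\le2$. The remaining steps have $e=2$ and contribute at least $2(p-1)$ to $S$.
Hence $p$ is even and $R_p\ge(p-1)(p-2)\ge6$, a contradiction.

\medskip
\textbf{Second case: $q>p$.}
We begin with three remarks.

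First, $a>p$. Otherwise $p\ge3$, and by \eqref{eq:small} the left side of \eqref{eq:BMY} for $m=p$ exceeds $3p-4\ge p+2$. Its right side is
$2p+1-(2p-1)(q-p-1)-p^2/q<p+2$. Taking now $m=a$ in \eqref{eq:BMY} and using \eqref{eq:w1}, we get
\begin{equation}
\label{eq:Ra}
0\le R_a\le2a+1-r\Big(B-\frac BA-a-1\Big)-a\Big(\frac AB-\frac ab\Big).
\end{equation}

Secondly, no other cusp has multiplicity greater than $p$. By \eqref{eq:RH} both multiplicities would be $p+1$, so that $r=p-1$.
For $p\ge3$, \eqref{eq:small} and \eqref{eq:Ra} would give $a^2-a-1<R_a<3a+1-10/3$, which is false for $a\ge4$.
For $p=2$, \eqref{eq:genus} would give $B\ge8$, and \eqref{eq:Ra} would give $23/4=w_3(3,4)\le R_3\le7/2+9/7$, which is false too.

Thirdly, our cusp is therefore rational. Put it at the origin. We claim that
\begin{equation}
\label{eq:bezout}
1\le r\le p-1,\qquad \min\big(b,(j+1)a\big)<\max(B,jA)\quad\text{for all } j\ge1.
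\end{equation}
As (c) fails, the order of $x$ at the cusp is less than $A$, and $A<2a$. So $1\le r\le p-1$, and this order is $a$ or $b$. If it is $b$, then $b<B$ and we are done.
If it is $a$, the Puiseux expansion provides $c_1,\dots,c_j\in\Qq$ such that $y-c_1x-\dots-c_jx^j$ has order at least $\min(b,(j+1)a)$.
This coordinate has at most $\max(B,jA)$ zeros, not all at the cusp. The claim follows.

\medskip
\textbf{Sub-case $p=2$.}
Here $a=3$, $b\ge7$ and all steps have $e=2$. The other cusps, $N$ in number, have multiplicity $2$, and $w_3(2,b_i)\ge(b_i-1)/2+5/2$.
By \eqref{eq:genus} and \eqref{eq:Ra},
$$0\le\frac{3B}2-b-1\le R_3-\frac{5N}2\le11-\frac{3B}4-\frac{12}B+\frac9b-\frac{5N}2.$$
Hence $B\le14$. Inequality \eqref{eq:bezout} with $j=1$ excludes $B=6$. For $B=10$ and $B=12$, taking $j=3$ gives $b\le11$, against Lemma~\ref{lem:cover}(ii).

For $B=8$, taking $j=2$ gives $b=7$. Then $N=0$ and $S=8$. But $\nu_0=4$ forces $e_0=2$, so $\bar\CC$ meets $L$ at two conjugate points.
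Each carries one branch, hence one step $(2,k)$ with $k$ odd. So $S=2k\ne8$.

For $B=14$ the displayed inequality forces $b=20$, and then $S=0$. So $e_0=1$, and the leading form of $P$ has an isolated singularity.
Varchenko's theorem \cite{Va} applies to any deformation of an isolated quasi-homogeneous singularity by terms of lower weight. It says that an open interval of length one
contains at least as many spectral numbers of that singularity as of the singular points of a deformed fiber.
The spectral numbers of the leading form which are less than $15/28$ are $1/4+i/14$ for $i=1,2,3$.
A cusp of type $(3,20)$ has four such numbers, $1/3+i/20$ for $i=1,2,3,4$. This is a contradiction.

\medskip
\textbf{Sub-case $p\ge3$ and $b\ge B$.}
Note that $a\ge\max(4,r+2)$ and $a\equiv r\pmod 2$. Let $j=\lfloor B/A\rfloor+1\ge2$.
By \eqref{eq:bezout} for $j-1$ and by parity, $ja<B\le jA-2$. In particular $jr\ge3$. From \eqref{eq:Ra},
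$$0\le R_a<2a+1-r(B-j-a-1).$$
If $r=1$ then $a\ge5$ and $j\ge3$, and $j\ge4$ would give $3a-4<2a+1$. So $j=3$, $B=3a+1$ and $R_a<4$.
If $r\ge2$, then $j\ge3$ would give $4a-6<2a+1$. So $j=2$ and $B\ge2a+2$, whence $r(a-1)<2a+1$. Thus $r=2$, $B=2a+2$ and $R_a<3$.

In both situations $B=jA-2$ and $jr\le a$, so \eqref{eq:bezout} gives $b\le B+1$. Since $R_a<4$, there is no other cusp, by \eqref{eq:small}.
Then \eqref{eq:genus} gives $S\ge B-a-1>4$. As $\gcd(A,B)=2$, every step has $e\le a/2$. So $R_a\ge S>4$, a contradiction.

\medskip
\textbf{Sub-case $p\ge3$ and $b<B$.}
Put $s=B-b\ge1$ and $\sigma=q-p\ge1$. Since $0\le\phi'<1$ on $[1,\infty)$ and $a\ge p+1\ge4$,
$$p\big(\phi(b/a)-\phi(B/A)\big)\le\max\Big(0,\frac{rq-sp}a\Big)\le r-1+\frac{r\sigma}4.$$
Using \eqref{eq:w2} in \eqref{eq:BMY} with $m=p$, we obtain
\begin{align*}
0\le R_p&\le2p+1-r(B-1-p)-s(p-1-r)+r-1+\frac{r\sigma}4\\
&=4-\frac74r\sigma-(r-1)(p-3)-(s-1)(p-1-r).
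\end{align*}
So $r\sigma\le2$ and $R_p\le9/4$. By \eqref{eq:small} there is no other cusp, and \eqref{eq:genus} gives
$S=r(B-1)+s(a-1)-1\ge9$.

If $\sigma=1$, then $\gcd(A,B)=2$. Also $\gcd(a,b)\le2$, because either $r=1$ and $b-a\le2$, or $r=2$, $p=3$ and $a=4$.
All steps have $e=2$, so $R_p\ge S/2\ge9/2$, a contradiction.

If $\sigma=2$, then $r=s=1$, $R_p\le1/4$ and $S=4p$. The integers $a=2p-1$ and $b=2p+3$ are coprime, so all steps are at infinity.
A step with $e<p$ would contribute at least $1/2$ to $R_p$, so all steps have $e=p$. Then $p$ divides $B-A=4$, and $p-1=3$ divides $S=16$.
This last contradiction proves Lemma~\ref{lem:key}, and with it Theorem~\ref{th:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AM1} S.S. Abhyankar, T.T. Moh,
\emph{Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II.}
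J. Reine Angew. Math. 260 (1973), 47--83; 261 (1973), 29--54.

\bibitem{AM2} S.S. Abhyankar, T.T. Moh,
\emph{Embeddings of the line in the plane.}
J. Reine Angew. Math. 276 (1975), 148--166.

\bibitem{ABP} P. Alvanos, Yu. Bilu, D. Poulakis,
\emph{Characterizing algebraic curves with infinitely many integral points.}
Int. J. Number Theory 5 (2009), 585--590.

\bibitem{Bo} A. Bodin,
\emph{Integral points on generic fibers.} arXiv:0801.1409.

\bibitem{BZ1} M. Borodzik, H. \.Zo\l\k{a}dek,
\emph{Complex algebraic curves. Annuli.} arXiv:0708.1661.

\bibitem{BZ2} M. Borodzik, H. \.Zo\l\k{a}dek,
\emph{Number of singular points of an annulus in $\Cc^2$.}
Ann. Inst. Fourier 61 (2011), 1539--1555.

\bibitem{CKR} P. Cassou-Nogu\`es, M. Koras, P. Russell,
\emph{Closed embeddings of $\Cc^*$ in $\Cc^2$, part I.}
J. Algebra 322 (2009), 2950--3002.

\bibitem{Fr} G. Freudenburg,
\emph{On the uniqueness of polynomial embeddings of the real 1-sphere in the plane.} arXiv:1804.09191.

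\bibitem{HL} H\`a Huy Vui, L\^e D\~ung Tr\'ang,
\emph{Sur la topologie des polyn\^omes complexes.}
Acta Math. Vietnam. 9 (1984), 21--32.

\bibitem{KPR} M. Koras, K. Palka, P. Russell,
\emph{The geometry of sporadic $\Cc^*$-embeddings into $\Cc^2$.} arXiv:1405.6872.

\bibitem{La} A. Langer,
\emph{Logarithmic orbifold Euler numbers of surfaces with applications.}
Proc. London Math. Soc. 86 (2003), 358--396.

\bibitem{LZ} V. Lin, M. Zaidenberg,
\emph{An irreducible, simply connected algebraic curve in $\Cc^2$ is equivalent to a quasihomogeneous curve.}
Soviet Math. Dokl. 28 (1983), 200--204.

\bibitem{Ma} E. Maillet,
\emph{D\'etermination des points entiers des courbes alg\'ebriques unicursales \`a coefficients entiers.}
J. \'Ecole Polytech. (2) 20 (1919), 115--156.

\bibitem{Mo} T.T. Moh,
\emph{On analytic irreducibility at $\infty$ of a pencil of curves.}
Proc. Amer. Math. Soc. 44 (1974), 22--24.

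\bibitem{Or} S.Yu. Orevkov,
\emph{On rational cuspidal curves. I. Sharp estimate for degree via multiplicities.}
Math. Ann. 324 (2002), 657--673.

\bibitem{Su} M. Suzuki,
\emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\Cc^2$.}
J. Math. Soc. Japan 26 (1974), 241--257.

\bibitem{Va} A.N. Varchenko,
\emph{On semicontinuity of the spectrum and an upper estimate for the number of singular points of a projective hypersurface.}
Soviet Math. Dokl. 27 (1983), 735--739.

\end{thebibliography}
\end{document}
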